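\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\mm{\overline{\mathcal{M}}}
\def\Grat{\Gamma_{\mathrm{rat}}}
\def\Gell{\Gamma_{\mathrm{ell}}}

\begin{document}
\title{Five-secant lines and the uniruledness of $\mm_{16}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas and Verra that $\mm_{16}$ is uniruled. It needs neither higher rank Brill--Noether theory nor machine computation, and it yields the lower bound $\frac{722}{111}>\frac{13}{2}$ for the slope of $\mm_{16}$.
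\end{abstract}
\maketitle

\section{Introduction}

The birational type of the moduli space $\mm_g$ of stable complex curves changes with the genus. It is unirational for $g\leq 14$, by work of Severi, Sernesi \cite{Se}, Chang--Ran \cite{CR1} and Verra \cite{Ve}, and rationally connected for $g=15$, by work of Bruno and Verra \cite{BV}. It is of general type for $g\geq 22$, see \cite{HM}, \cite{EH}, \cite{FJP}, and, according to the recent preprint \cite{F}, for $g=19,20$. In genus $16$, Tseng \cite{Ts} found that the slope bound of Chang and Ran \cite{CR2} rested on an incorrect formula. After partial results in \cite{FV1} and \cite{AB}, Farkas and Verra \cite{FV2} obtained the following statement, of which we give a new proof.

\begin{introtheorem}\label{main}
The moduli space $\mm_{16}$ is uniruled.
\end{introtheorem}

The proof in \cite{FV2} combines a $K_{\mm_{16}}$-trivial pencil $\Gamma$ in the boundary divisor $\Delta_0$ with a uniruled divisor coming from rank two Brill--Noether theory. The construction of that divisor involves intersection theory on moduli of bundles, linkage in $G(2,7)$, and transversality statements checked by computation over $\mathbb F_{17}$. We keep $\Gamma$ and dispense with the divisor. The outcome is a quantitative form of Theorem \ref{main}.

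\begin{introtheorem}\label{slope}
If the class $a\lambda-\sum_{i=0}^8b_i\delta_i$ is pseudo-effective on $\mm_{16}$, then $111a\geq 722b_0$.
\end{introtheorem}

\subsection{Three test curves}
Intersection numbers are computed on the moduli stacks. We use the following families of stable curves of genus $16$.

\begin{itemize}
\item The curve $\Gamma$ is obtained by gluing two base points of a pencil of genus $15$ curves on a complete intersection of four quadrics in $\PP^6$.
\item Let $C=B\cup R$ be the union of a smooth curve $B$ of genus $11$ and a smooth rational curve $R$ meeting in five nodes. The curve $\Grat$ is obtained by gluing a fixed point $x\in R$ to a moving point $y\in R$.
\item The curve $\Gell$ is a pencil of plane cubics attached at a base point to a fixed curve of genus $15$. Such curves cover $\Delta_1$.
\end{itemize}
All three have degree zero on $\delta_2,\ldots,\delta_8$, and their other degrees are as follows:
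\[
\begin{array}{c|rrr}
 &\lambda&\delta_0&\delta_1\\ \hline
\Gamma&22&143&0\\
\Grat&0&-5&1\\
\Gell&1&12&-1
\end{array}
\]
The first row is Proposition \ref{numbers} and the third is classical \cite{HMo}. For the second, note that $\Grat$ comes from a component of a fibre of $\mm_{15,2}\to\mm_{15,1}$. On this component $\lambda$ and $\delta_{\mathrm{irr}}$ have degree $0$, whereas $\deg\psi_x=1$ and $\deg\psi_y=\deg\omega_C(x)_{|R}=4$. A separating node occurs only for $y=x$.

The two curves lying in $\Delta_0$ are related by an inequality, which is the main point of the paper.

\begin{introtheorem}\label{comb}
If $D$ is an effective divisor on $\mm_{16}$ not containing $\Delta_0$, then
\[
D\cdot\Grat+5\,D\cdot\Gamma\geq 0.
\]
\end{introtheorem}

The normal bundle of $\Grat$ in $\mm_{15,2}$ has five summands $\OO(-1)$, one for each node of $C$. We show that the tangent directions of the curves $\Gamma$ at points of $\Grat$ span all five. In effect, $\Grat+5\Gamma$ behaves like a comb whose teeth remove the negativity of its handle. This principle comes from Koll\'ar--Miyaoka--Mori \cite{KMM} and Graber--Harris--Starr \cite{GHS}. We use an infinitesimal form of it, in which the teeth need not be constructed.

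\begin{proof}[Theorem \ref{comb} implies Theorems \ref{main} and \ref{slope}]
The class $\Xi:=5\Gamma+\Grat+\Gell$ satisfies
\[
\Xi\cdot\lambda=111,\qquad \Xi\cdot\delta_0=722,\qquad \Xi\cdot\delta_i=0\ \text{ for } i\geq 1.
\]
Thus it is non-negative on the boundary divisors. It is non-negative on every other prime divisor, by Theorem \ref{comb} and because $\Gell$ covers $\Delta_1$. This is Theorem \ref{slope}. By \cite{HM} we have $K_{\mm_{16}}=13\lambda-2\delta_0-3\delta_1-2\delta_2-\cdots-2\delta_8$, so
\[
\Xi\cdot K_{\mm_{16}}=13\cdot111-2\cdot722=-1.
\]
Hence $K_{\mm_{16}}$ is not pseudo-effective. Neither is the canonical class of a resolution of $\mm_{16}$, which pushes forward to it. A smooth projective variety whose canonical class is not pseudo-effective is uniruled \cite{BDPP}.
\end{proof}

Apart from standard facts on curves and $K3$ surfaces, the proof of Theorem \ref{comb} uses only the result of Bruno and Verra recalled as Theorem \ref{bv}. The idea of bounding slopes by means of curves in $\Delta_0$ goes back to \cite{CR2}. The pencil $\Gamma$ and its degrees are due to Farkas and Verra \cite{FV1}, see also \cite{AB}. Both papers control its singular fibres by specializing the surface; we give a direct argument instead.

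\section{Curves of genus $15$ on canonical surfaces}

For a Gorenstein curve $C\subseteq\PP^6$ we write $L:=\OO_C(1)$ and $A:=\omega_C\otimes L^\vee$.

\begin{definition}\label{defH}
Let $\cH$ be the open subset of the Hilbert scheme of $\PP^6$ consisting of reduced connected curves $C$ of degree $19$ and arithmetic genus $15$, with planar singularities, such that
\begin{enumerate}
\item[(i)] $H^0(\OO_{\PP^6}(1))\to H^0(C,L)$ is an isomorphism, so that $h^0(C,A)=2$;
\item[(ii)] the Petri map $H^0(C,L)\otimes H^0(C,A)\to H^0(C,\omega_C)$ is injective;
\item[(iii)] $h^0(\PP^6,\mathcal I_C(2))\leq 4$.
\end{enumerate}
\end{definition}

By the Euler sequence, (ii) says that $H^1(C,T_{\PP^6|C})=0$. Therefore $\cH$ is smooth, and it induces a versal deformation of each of its curves and of their singularities. In particular, smooth curves are dense in $\cH$, and curves with a singularity other than a node form a subset of codimension at least $2$. Every component of $\cH$ dominates $\mathcal M_{15}$. Since $W^1_9$ of a general curve of genus $15$ is irreducible \cite[Chapter V]{ACGH}, so is $\cH$. Finally, $h^0(C,L^2)=24$ for smooth $C$, so by semicontinuity equality holds in (iii) throughout $\cH$.

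\begin{theorem}[Bruno--Verra \cite{BV}]\label{bv}
For a general curve $C$ of genus $15$ and a general $A\in W^1_9(C)$, the line bundle $\omega_C\otimes A^\vee$ embeds $C$ in $\PP^6$. The image lies on exactly four independent quadrics, and these cut out a smooth surface $S$.
\end{theorem}

For such a surface $K:=K_S$ is the hyperplane class, $K^2=16$, $\chi(\OO_S)=8$ and $H^1(S,nK)=0$ for all $n$. By adjunction $\OO_C(C)\cong A$, so $|C|$ is a base point free net with $C^2=9$. Since $H^0(S,K-C)=0$ and $\chi(\OO_S(C))=3$, we have $H^1(S,\OO_S(C))=0$. The restriction $H^0(S,2K)\to H^0(C,L^2)$ is an injection between spaces of dimension $24$. Altogether,
\begin{equation}\label{van}
H^i(S,K-C)=H^i(S,2K-C)=0\quad\text{for } i=0,1.
\end{equation}
For every $C'\in|C|$, restriction identifies the kernel of
\begin{equation}\label{mult}
H^0(S,K)\otimes H^0(S,\OO_S(C))\longrightarrow H^0(S,K+C)
\end{equation}
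with that of the Petri map of $C'$. Taking $C'=C$, we see that (\ref{mult}) is injective. Together with (\ref{van}), this shows that every reduced member of $|C|$ belongs to $\cH$.

\begin{proposition}\label{integral}
For a very general $C\in\cH$, all members of $|C|$ are integral, and all but finitely many have at worst nodes.
\end{proposition}

\begin{proof}
Twist the sequence $0\to\OO_S(-2)^{\oplus4}\to\Omega_{\PP^6|S}\to\Omega_S\to0$ by $K+C$. The space of sections of the middle term is the kernel of (\ref{mult}), and $H^1(S,C-K)=0$ by (\ref{van}) and duality. Hence
\begin{equation}\label{omega}
H^0\bigl(S,\Omega_S(K+C)\bigr)=0.
\end{equation}

Let $v\in H^1(S,T_S)$ satisfy $v\cup c_1(C)=0$. Since $H^1(\OO_S(C))=H^1(\OO_S(K))=0$, both the curve $C$ and the canonical embedding of $S$ extend to the first order deformation $v$. The deformed surface is cut out by the four quadrics containing the deformed curve, so $v$ is induced by a tangent vector to $\cH$. As $C$ is very general, every line bundle on $S$ deforms along $\cH$. Thus $v\cup c_1(C_1)=0$ for every divisor $C_1$ on $S$. By Serre duality this means that
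\begin{equation}\label{hodge}
c_1(C_1)\cdot H^0(S,K)\subseteq c_1(C)\cdot H^0(S,K)\quad\text{inside } H^1\bigl(S,\Omega_S(K)\bigr).
\end{equation}

Suppose that $C_1+C_2\in|C|$, where $C_1$ and $C_2$ are non-zero effective divisors without common components, having local equations $g_1$ and $g_2$. Members of $|C|$ are connected, so there is a point $p\in C_1\cap C_2$. Pick $\sigma\in H^0(S,K)$ with $\sigma(p)\neq0$. By (\ref{hodge}) there exists $\sigma'\in H^0(S,K)$ with $c_1(C_1)\cdot(\sigma-\sigma')-c_1(C_2)\cdot\sigma'=0$. In \v{C}ech terms, the local forms
\[
d\log g_1\otimes(\sigma-\sigma')-d\log g_2\otimes\sigma'
\]
glue, after adding holomorphic ones, to a section of $\Omega_S(K+C)$. By (\ref{omega}) they have no poles. So $\sigma-\sigma'$ vanishes on the support of $C_1$, and $\sigma'$ vanishes on that of $C_2$. This contradicts $\sigma(p)\neq 0$. Every member of $|C|$ is therefore irreducible. It is also reduced, because $C^2=9$ and $K\cdot C=19$ are coprime.

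The whole net now lies in $\cH$, and it is a component of a general fibre of the map $C\mapsto H^0(\mathcal I_C(2))$. A general fibre of this map is thus a surface, so it meets a fixed subset of codimension at least $2$ in finitely many points.
\end{proof}

\section{The pencil $\Gamma$ and its vector field}

Let $\cU\subseteq\cH\times\PP^6\times\PP^6$ be the locus of triples $(C,x,y)$, where $C$ is stable, $x\neq y$ are smooth points of $C$, the space $H^0(C,A(-x))$ is spanned by a single section $s$, and $y$ is a simple zero of $s$. Forgetting $y$ is an \'etale map to the universal curve over $\cH$. Hence $\cU$ is smooth, and so is the morphism $\cU\to\mm_{15}$.

For a very general $(C,x,y)\in\cU$, the members of $|C|$ through $x$ form a general pencil in the net. Its base locus consists of the nine distinct zeros of $s$. By Proposition \ref{integral}, each member $C'$ of this pencil is integral and at worst nodal, so the triples $(C',x,y)$ form a smooth rational curve in $\cU$. Identifying $x$ with $y$ maps this curve to $\mm_{16}$. We denote both the curve and the resulting family by $\Gamma$.

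\begin{proposition}[Farkas--Verra \cite{FV1}]\label{numbers}
One has $\Gamma\cdot\lambda=22$, $\Gamma\cdot\delta_0=143$, and $\Gamma\cdot\delta_i=0$ for $i\geq1$.
\end{proposition}

\begin{proof}
The blow-up of $S$ at the nine base points has $\chi(\OO)=8$ and $c_2=12\cdot 8-7=89$. Its genus $15$ fibration has Hodge degree $8+14=22$, and $89+4\cdot14=145$ nodes, all non-separating. Gluing two sections of self-intersection $-1$ preserves $\lambda$ and lowers $\delta_0$ by $2$.
\end{proof}

The tangent directions of these pencils extend to all of $\cU$, whatever the intersection of the four quadrics may be. Indeed, for $C\in\cH$ the normal bundle $N_C$ in $\PP^6$ has rank $5$ and determinant $\omega_C(7)$. The wedge product of the four quadrics containing $C$ is a section of $\bigwedge^4(N_C^\vee(2))\cong N_C\otimes A^\vee$, that is, a morphism
\[
\jmath\colon A\longrightarrow N_C.
\]
It is well defined up to a scalar and, locally on $\cH$, varies holomorphically. Wherever the quadrics have independent differentials, $\jmath$ is an isomorphism onto their common kernel. If $S$ is a smooth surface, this kernel is $N_{C/S}$.

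Choosing $s$ holomorphically near a given point of $\cU$, we set
\[
\xi(C,x,y):=\bigl(\jmath(s),0,0\bigr)\in H^0(C,N_C)\oplus T_x\PP^6\oplus T_y\PP^6.
\]
At a point of one of the curves $\Gamma$, this vector is tangent to $\Gamma$. Such points are dense in $\cU$. Therefore \emph{$\xi$ is a local holomorphic vector field on $\cU$, whose trajectory through a very general point lies in the curve $\Gamma$ through that point.}

\section{Curves of genus $15$ with a five-secant line}

We consider nodal curves $C=B\cup R$, where $B$ is smooth of genus $11$ and $R\cong\PP^1$ meets $B$ at $p_1,\ldots,p_5$. Fix an affine coordinate $w$ on $R$ with finite values $w_i:=w(p_i)$. The space of first order smoothings of the nodes is
\[
T^1_C=\bigoplus_{i=1}^5T_{p_i}R\otimes T_{p_i}B.
\]

\begin{definition}
A line bundle $A$ on $C$ is \emph{admissible} if $\omega_C\otimes A^\vee$ embeds $C$ as a point of $\cH$ with $R$ mapped to a line, and the pencil $|A|$ has no base points on $R$ and takes distinct values at the five nodes.
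\end{definition}

If $A$ is admissible, then $A_{|R}\cong\OO_R(2)$, and we regard its sections as polynomials in $w$ of degree at most $2$. The composition of $\jmath$ with $N_C\to T^1_C$ has the form
\begin{equation}\label{gamma}
s\longmapsto\bigl(s(w_1)\gamma_1,\ldots,s(w_5)\gamma_5\bigr).
\end{equation}
This defines a vector $\gamma(A)=(\gamma_1,\ldots,\gamma_5)\in T^1_C$, up to a scalar.

\begin{proposition}\label{span}
There is a curve $C=B\cup R$ carrying admissible line bundles $A_1,\ldots,A_5$ such that $\gamma(A_1),\ldots,\gamma(A_5)$ form a basis of $T^1_C$.
\end{proposition}

We shall take $B$ on a $K3$ surface in $\PP^5$ and obtain the line bundles by projecting from points of $B$.

\subsection{The construction of the curve}
Every even lattice of signature $(1,1)$ is the Picard lattice of a $K3$ surface \cite[Corollary 2.9]{Mo}. Let $Y$ be a $K3$ surface with
\[
\mathrm{Pic}(Y)=\mathbb ZH\oplus\mathbb ZE,\qquad H^2=8,\quad H\cdot E=6,\quad E^2=0.
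\]
All squares are divisible by $4$, so $Y$ contains no smooth rational curves and every effective class is nef. We may assume that $H$ is ample, and then $|E|$ is an elliptic pencil. The isotropic classes are the multiples of $E$ and $3H-2E$, so there are no elliptic curves of degree at most $3$. By \cite{SD}, it follows that $|H|$ embeds $Y$ in $\PP^5$ as a complete intersection of three quadrics. Since $(H-E)^2=-4$, the line bundle $\OO_Y(H-E)$ has no cohomology.

Fix a smooth hyperplane section $M=Y\cap\{X_0=0\}$, a canonical curve of genus $5$. Since $H^1(Y,\OO_Y(E))=0$, the system $|H+E|$ cuts out a complete series of degree $14$ on $M$, on which any five points impose independent conditions. So we may choose a general $B\in|H+E|$ and write
\[
B\cdot M=\Sigma+Z,\qquad \Sigma=p_1+\cdots+p_5,
\]
where $p_1,\ldots,p_5$ are general points of $M$. The curve $B$ is smooth of genus $11$ and degree $14$, it is transverse to $M$, and $\omega_B=\OO_B(H+E)$. Using $h^1(\OO_Y(-E))=0$ and $h^1(\OO_Y(-2E))=1$, the restriction sequences give
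\begin{equation}\label{onB}
h^0(\OO_B(H))=6,\qquad h^0(\OO_B(H-E))=1,\qquad H^0(\OO_Y(2H))\cong H^0(\OO_B(2H)).
\end{equation}
We complete $X_0$ to coordinates $X_0,\ldots,X_5$ in which $p_i$ is the $i$-th coordinate point. The images $z_i\in\PP^1$ of the points $p_i$ under $|E|$ are distinct.

The line bundle $\eta:=\OO_M(2H-Z)\cong\omega_M(\Sigma-E)$ is general of degree $7$. Hence it is non-special and base point free, with $h^0(M,\eta)=3$. As $H^0(\OO_M(E))=H^0(\OO_Y(E))$, for $\{i,j,k,l,m\}=\{1,\ldots,5\}$ we have
\[
h^1\bigl(\eta(-p_i-p_j-p_k)\bigr)=h^0\bigl(\OO_M(E-p_l-p_m)\bigr)=0.
\]
Thus $|\eta|$ maps the $p_i$ to five points of $\PP^2$, no three of them collinear. Choose quadrics $Q_0,Q_1$ in $\PP^5$ restricting on $M$ to two general sections of $\eta$. The numbers
\[
w_i:=Q_1(p_i)/Q_0(p_i)
\]
are the projections of these five points from a general centre. They are therefore finite and distinct, and no automorphism of $\PP^1$ takes $(w_1,\ldots,w_5)$ to $(z_1,\ldots,z_5)$. We define $C=B\cup R$ by gluing $p_i\in B$ to $w_i\in R$.

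The quotients $W_j:=Q_j/X_0$ are sections of $\OO_B(H+\Sigma)$. For $1\leq i\leq5$ the product $X_i(W_1-w_iW_0)$ has no poles on $B$, so by (\ref{onB}) it is the restriction of a quadric $G_i$. The cubic
\[
\Phi_i:=X_i(Q_1-w_iQ_0)-X_0G_i
\]
vanishes on $B$. We write $\Phi_{i|Y}=\beta\cdot\phi_i$, where $\beta$ is the equation of $B$ in $Y$ and $\phi_i\in H^0(\OO_Y(2H-E))$.

\begin{lemma}\label{indep}
The restrictions of $\phi_1,\ldots,\phi_5$ to $B$ are linearly independent.
\end{lemma}

\begin{proof}
Since $H^0(\OO_Y(H-2E))=0$, a relation $\sum a_i\phi_i=0$ on $B$ holds on $Y$. Restricting $\sum a_i\Phi_i$ to $M$ then gives
\[
\Bigl(\sum a_iX_i\Bigr)Q_1=\Bigl(\sum a_iw_iX_i\Bigr)Q_0.
\]
As sections of $\eta$, the quadrics $Q_0$ and $Q_1$ have no common zero. So $\sum a_iX_i\in H^0(M,\omega_M)$ vanishes on a divisor of $|\eta|$. Since $\eta$ is non-special, all the $a_i$ are zero.
\end{proof}

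\subsection{The embeddings in $\PP^6$}

\begin{proof}[Proof of Proposition \ref{span}]
Let $o\in B$ be a general point, so that $X_0(o)\neq0$ and $\phi_i(o)\neq0$ for all $i$. Subtracting multiples of $X_0$ from $X_1,\ldots,X_5,W_0,W_1$, we obtain sections
\[
X_1',\ldots,X_5',W_0',W_1'\in H^0\bigl(\OO_B(H+\Sigma-o)\bigr),
\]
which we use as coordinates of a map $B\to\PP^6$. We show that it extends to an embedding of $C$, that the corresponding line bundle $A_o$ is admissible, and that
\begin{equation}\label{formula}
\gamma(A_o)=\bigl(\phi_1(o),\ldots,\phi_5(o)\bigr)
\end{equation}
in a basis of $T^1_C$ independent of $o$. By Lemma \ref{indep}, five general choices of $o$ then prove the proposition.

\vskip 4pt
\noindent\textbf{(a) The embedding.}
A trisecant line to $B\subseteq\PP^5$ would lie on $Y$, so there is none, and $X_1',\ldots,X_5'$ embed $B$ in $\PP^4$. Identify $R$ with the line $\{X_1'=\cdots=X_5'=0\}\subseteq\PP^6$, and use the affine coordinates $w=W_1'/W_0'$ and $v_i=X_i'/W_0'$. The point $p_i$ maps to $w_i\in R$. There $v_i$ is a local parameter on $B$, while the $v_j$ with $j\neq i$ vanish to higher order. So $C$ is embedded as a non-degenerate nodal curve of degree $18+1$. Note that the differential of $v_i$ on $T_{p_i}B$ equals that of $X_i/W_0$, hence does not depend on $o$.

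From $0\to\OO_B(H-o)\to L\to\OO_R(1)\to0$ we get $h^0(C,L)\leq 7$. Thus condition (i) of Definition \ref{defH} holds.

\vskip 4pt
\noindent\textbf{(b) The Petri map.}
The bundle $A_o=\omega_C\otimes L^\vee$ restricts to $\OO_R(2)$ and to $\OO_B(E+o)$, and the latter has two sections by Riemann--Roch. A section of $A_o$ vanishing on $B$ has five zeros on $R$, hence is zero. So $H^0(C,A_o)\cong H^0(\OO_B(E))$, and a suitable basis $s_0,s_1$ has ratio $z_i$ at $p_i$. If $s_0$ and $s_1$ had a common zero on $R$, their ratio would be an automorphism of $\PP^1$ taking each $w_i$ to $z_i$. Hence they have none.

Suppose that $s_0\ell_1=s_1\ell_0$ with $\ell_0,\ell_1\in H^0(C,L)$. On $R$ the $s_j$ are coprime quadratic forms and the $\ell_j$ are linear, so the $\ell_j$ vanish on $R$ and belong to $H^0(\OO_B(H-o))$. By the base point free pencil trick they come from $H^0(\OO_B(H-E-o))$, which is zero by (\ref{onB}). This proves (ii).

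\vskip 4pt
\noindent\textbf{(c) The quadrics.}
A quadric containing $R$ has the form $\ell_0W_0'+\ell_1W_1'-g$, where $\ell_0,\ell_1$ are linear and $g$ is quadratic in $X_1',\ldots,X_5'$. If it contains $B$, then $\ell_0W_0'+\ell_1W_1'$ has no poles on $\Sigma$. This forces the quadric to be
\begin{equation}\label{quadric}
\sum_{i=1}^5c_iX_i'(W_1'-w_iW_0')-g,\qquad c=(c_i)\in\CC^5.
\end{equation}
To see which $c$ occur, work in the chart $X_0=1$ of $\PP^5$ and set $P_i:=Q_1-w_iQ_0$. The polynomial
\[
G_i':=X_i'\cdot\bigl(P_i-P_i(o)\bigr)-\Phi_i
\]
has degree at most $2$, because $X_iP_i-\Phi_i=G_i$. On $B$ it agrees with $X_i'(W_1'-w_iW_0')$. It vanishes at $o$, and its differential on $T_oY$ is $-\phi_i(o)\,d\beta$.

The forms $g$ are precisely the quadrics of $\PP^5$ singular at $o$. By (\ref{onB}), the quadric (\ref{quadric}) contains $B$ if and only if $\sum c_iG_i'-g$ vanishes on $Y$. The differentials of the three quadrics defining $Y$ form a basis of its conormal space at $o$. Hence such a $g$ exists if and only if
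\begin{equation}\label{cond}
c_1\phi_1(o)+\cdots+c_5\phi_5(o)=0,
\end{equation}
and it is then unique. So $C$ lies on exactly four independent quadrics, and $A_o$ is admissible.

\vskip 4pt
\noindent\textbf{(d) The smoothing direction.}
Along $R$ the quadric (\ref{quadric}) has differential $\sum c_i(w-w_i)\,dv_i$. A non-zero solution of (\ref{cond}) has at least two non-zero entries, so the four quadrics have independent differentials at every point of $R$, including $w=\infty$.

Recall that $N_{C|R}$ is the sheaf of sections of $N_R\cong\OO_R(1)^{\oplus5}$ having at most a simple pole at each $p_i$, in the direction of $B$, and that the map to $T^1_C$ takes polar parts \cite[\S2]{GHS}. The formula
\[
s\longmapsto s(w)\sum_{i=1}^5\frac{\phi_i(o)}{w-w_i}\,\frac{\partial}{\partial v_i}
\]
defines a nowhere vanishing morphism $\OO_R(2)\to N_{C|R}$. By (\ref{cond}) its image is killed by the four differentials, so it equals $\jmath_{|R}$ up to a scalar. Taking polar parts gives (\ref{formula}) in the basis $\frac{\partial}{\partial w}\otimes\frac{\partial}{\partial v_i}$ of $T^1_C$, which by (a) is independent of $o$.
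\end{proof}

\subsection{Passing to a general curve}
We identify points of $R$ with their $w$-coordinates.

\begin{proposition}\label{arcs}
Let $C=B\cup R$ be a general small deformation, preserving the five nodes, of the curve in Proposition \ref{span}, and let $x\in R$ be general. There are distinct points $y_1,\ldots,y_5\in R\setminus\{\infty\}$ and holomorphic families of admissible line bundles $A_k(y)$, defined for $y$ near $y_k$, such that
\begin{enumerate}
\item in the embedding given by $\omega_C\otimes A_k(y)^\vee$, the triple $(C,x,y)$ lies in $\cU$;
\item the five vectors $\gamma(A_k(y_k))$ form a basis of $T^1_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along stable curves, $\cH\to\mm_{15}$ is smooth of relative dimension $\chi(T_{\PP^6|C})=49=\dim PGL(7)+1$. Hence each $A_k$ deforms to the general curve $C$, and on that fixed curve it moves in a non-constant family over a small disc. Admissibility and the independence of the vectors $\gamma$ are open conditions.

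An admissible $A$ defines a double cover $R\to\PP^1$, hence an involution $\iota_A$ of $R$. We claim that $\iota_A$ determines $A$ up to finitely many choices. The pointed curve $(B,p_1,\ldots,p_5)$ is general, so $W^1_7(B)$ is a curve parametrizing base point free pencils. Two distinct pencils give different cross-ratios to four general points of $B$. So the cross-ratio of the images of $p_1,\ldots,p_4$ is non-constant on each component of $W^1_7(B)$. Since $\iota_A$ determines this cross-ratio, it leaves finitely many choices for $A_{|B}$. The two together determine the map $C\to\PP^1$ up to $PGL(2)$, hence $A$.

Thus $\iota_A$ is non-constant on each of the five discs, and so is $y=\iota_A(x)$ for general $x$. Near a general point of each disc we may use $y$ as a parameter.
\end{proof}

\section{The proof of Theorem \ref{comb}}

The following elementary lemma takes the place of smoothing a comb.

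\begin{lemma}\label{poly}
Let $F(y,u)\neq0$ be a polynomial of degree at most $d$ in $y\in\CC$, homogeneous of degree $\mu$ in $u\in\CC^r$. Let $y_1,\ldots,y_r\in\CC$ be distinct, and let $\nu_k\colon(\CC,y_k)\to\CC^r$ be holomorphic germs such that the vectors $\nu_k(y_k)$ form a basis. Assume that
\begin{equation}\label{degree}
\deg_\tau F\bigl(y,u+\tau\nu_k(y)\bigr)\leq n
\end{equation}
for all $k$, all $u$, and all $y$ near $y_k$. Then $d\geq\mu-rn$.
\end{lemma}

\begin{proof}
Take the $\nu_k(y_k)$ as the standard basis and write $F=\sum_{|\alpha|=\mu}F_\alpha(y)u^\alpha$. Fix $k$, rescale $\nu_k$ so that its $k$-th coordinate is $1$, and put $u':=u-u_k\nu_k(y)$. Then $u'_k=0$, and $u'_i=u_i+O(y-y_k)\,u_k$ for $i\neq k$. By (\ref{degree}), the polynomial $F(y,u)=F(y,u'+u_k\nu_k(y))$ has degree at most $n$ in $u_k$ when written in the variables $u'$ and $u_k$. On returning to the variables $u$, each further power of $u_k$ comes with a factor $y-y_k$. So $F_\alpha$ vanishes to order at least $\alpha_k-n$ at $y_k$. Summing over $k$ for one $\alpha$ with $F_\alpha\neq0$ gives the result.
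\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Set $n:=D\cdot\Gamma$. As $D$ does not contain $\Delta_0$, it pulls back to an effective divisor $D'$ on $\mm_{15,2}$. Take $(C,x)$ as in Proposition \ref{arcs}. On the deformation space of $(C,x)$ choose coordinates including smoothing parameters $t_1,\ldots,t_5$ for the nodes. The universal curve over this space is a smooth chart of $\mm_{15,2}$. The rational components of the fibres over $\{t=0\}$ sweep out a submanifold $\cR$ of codimension $5$, and the curve $R\subseteq\cR$ induces $\Grat$.

\vskip 4pt
\noindent\textbf{(a) The leading term of $D'$.}
Let $\mu$ be the multiplicity of $D'$ along $\cR$. The leading term of its equation is a non-zero section $F$ of $\mathrm{Sym}^\mu N_\cR^\vee\otimes\OO(D')$. Since $(C,x)$ is general, $F$ does not vanish identically on $R$.

Near the node $p_i$ we have $t_i=fh$, where $f$ and $h$ restrict to local parameters on $R$ and $B$ respectively. There $\cR$ is defined by $h$ and the $t_j$ with $j\neq i$, and $dt_i=f\,dh$ along $\cR$. It follows that
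\[
N^\vee_{\cR|R}\cong\bigoplus_{i=1}^5\OO_R(p_i),
\]
with $dt_i$ the canonical section of the $i$-th summand. The sections $u_i:=dt_i/(y-w_i)$ form a frame over $R\setminus\{\infty\}$ and vanish simply at $\infty$. In this frame $F_{|R}$ is a polynomial $F(y,u)$, homogeneous of degree $\mu$ in $u$, whose degree in $y$ is at most
\[
d:=\mu+D\cdot\Grat.
\]

\vskip 4pt
\noindent\textbf{(b) The five directions.}
Fix $k$ and $y$ near $y_k$, and let $m\in\cU$ be the point given by $A_k(y)$. On $R$ the section $s$ is $(w-x)(w-y)$. By (\ref{gamma}) we have $dt_i(\xi(m))=(w_i-x)(w_i-y)\gamma_i$. So in the coordinates $u_i$ the normal component of $\xi(m)$ is
\[
\nu_k(y):=\Bigl((x-w_i)\,\gamma_i\bigl(A_k(y)\bigr)\Bigr)_{i=1,\ldots,5}.
\]
By Proposition \ref{arcs}, the vectors $\nu_k(y_k)$ form a basis of $\CC^5$.

\vskip 4pt
\noindent\textbf{(c) The degree bound.}
We claim that (\ref{degree}) holds. Let $g$ be the pull-back to $\cU$ of a local equation of $D'$, and fix $u\in\CC^5$. The $t_i$ are part of a coordinate system on $\cU$ at $m$, and very general points are dense. So we can choose very general points $m_j\to m$ and non-zero numbers $\epsilon_j\to0$ such that $t_i(m_j)/\epsilon_j\to(y-w_i)u_i$ for all $i$. Consider the functions
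\[
g_j(\tau):=\epsilon_j^{-\mu}\,g\bigl(\exp(\epsilon_j\tau\xi)(m_j)\bigr),
\]
where $\exp$ denotes the flow. Since $g$ differs from its leading term by $O(|t|^{\mu+1})$, they converge, uniformly on compact subsets of $\CC$, to a non-zero constant multiple of $F(y,u+\tau\nu_k(y))$.

Suppose that this limit is a non-zero polynomial of degree greater than $n$. By Hurwitz's theorem, for large $j$ the function $g_j$ is not identically zero and has more than $n$ zeros, counted with multiplicity, in a fixed disc. As $\xi(m)\neq0$, for large $j$ the map $\tau\mapsto\exp(\epsilon_j\tau\xi)(m_j)$ embeds this disc in the curve $\Gamma$ through $m_j$. That curve is then not contained in $D$ and meets it more than $n$ times, which contradicts $D\cdot\Gamma=n$. The claim follows.

Lemma \ref{poly} now gives $\mu+D\cdot\Grat\geq\mu-5n$, that is, $D\cdot\Grat+5\,D\cdot\Gamma\geq0$.
\end{proof}

\end{document}
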